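\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\def\I{\mathrm{i}}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}

\begin{document}

\title{Simply connected Hele-Shaw flow on the Riemann surface of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hele-Shaw blob fed by a point source can be kept simply connected by letting
it spread on a branched covering surface of the plane. In the theorem of
Gustafsson and Lin, completed by Gardiner and Sj\"odin, the initial map is
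analytic on the closed disk, and the surface is built during the evolution with
no control of its branching. We show that one may use the Riemann surface of a
single polynomial, so that finitely many sheets and branch points suffice for
all time. The solution has no cusps at positive times, and it satisfies the
Polubarinova-Galin equation classically except at finitely many instants.

We also remove the analyticity assumption: a polynomial surface on which the
flow stays simply connected exists for every bounded simply connected Lipschitz
domain. For chord-arc domains this fails, on every surface and even for short
time.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General}

Injection of fluid at the origin of a Hele-Shaw cell is described, in terms of a
map $f(\cdot,t)$ from the unit disk $\D$ onto the fluid region, by the
Polubarinova-Galin equation
\begin{equation}\label{pg}
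\re\big[\dot f(\zeta,t)\,\overline{\zeta f'(\zeta,t)}\big]=1
\quad(\zeta\in\partial\D).
\end{equation}
If $f'$ is allowed to vanish in $\D$ one uses the stronger L\"owner-Kufarev
equation
\begin{equation}\label{lk}
\dot f=\zeta f'\mathcal P,\qquad
\mathcal P(\zeta,t)=\frac1{2\pi}\int_0^{2\pi}
\frac{e^{\I\theta}+\zeta}{e^{\I\theta}-\zeta}\,
\frac{d\theta}{|f'(e^{\I\theta},t)|^2}.
\end{equation}
We work with a source of unit strength. A general strength $q\geq0$ is obtained
on replacing $t$ by $\int_0^tq(s)\,ds$.

Solutions of (\ref{lk}) represent growing domains on a Riemann surface
$\mathcal M$ which is spread over $\C$ by a nonconstant holomorphic function
$p$. Let $\tilde m$ be the pull-back of area measure and let $\tilde0$ be the
source point. Following \cite{GL14}, an increasing family of relatively compact
open sets $\Omega(t)\subset\mathcal M$ is called a {\bf weak solution} if
\begin{equation}\label{weak}
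\int_{\Omega(t)\setminus\Omega(s)}h\,d\tilde m\geq2\pi(t-s)h(\tilde0)
\quad(s<t)
\end{equation}
for all $\tilde m$-integrable subharmonic functions $h$ in $\Omega(t)$. Such a
family corresponds to maps of the disk only while it is simply connected.

The main theorem of Gustafsson and Lin \cite[Theorem~7.1]{GL14}, see also
\cite{GL21}, concerns an initial map which is analytic on $\overline\D$. It
states that $\mathcal M$ can be chosen so that the weak solution exists and is
simply connected for all time. The theorem was conditional on a conjecture about
short time behavior, which was later proved by Gardiner and Sj\"odin
\cite{GS22}. The surface is obtained by continuation, with a new branch point
whenever a zero of $f'$ arrives at $\partial\D$. This gives no bound on the
number of sheets or branch points, and no control of their possible accumulation
in finite time. It also depends on the analyticity of the data.

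We strengthen this theorem in three respects (Theorem~\ref{thm:main}).
\begin{itemize}
\item One can take $\mathcal M=\C$ and $p$ a \emph{polynomial}. In fact there is
a polynomial $P$, depending on the data, such that $p(z)=P(z+z^n)$ works for
every sufficiently large $n$.
\item The initial domain may be any bounded simply connected \emph{Lipschitz}
domain, with no restriction on the Lipschitz constant. Non-univalent and
branched data are allowed too, including all those of \cite{GL14}.
\item For analytic data, and more generally for $C^2$ boundaries, $f(\cdot,t)$
is analytic on $\overline\D$ with $f'\neq0$ on $\partial\D$ for \emph{every}
$t>0$. Equations (\ref{pg}) and (\ref{lk}) hold classically except at finitely
many times.
\end{itemize}
The Lipschitz condition cannot be relaxed to the chord-arc condition
(Theorem~\ref{thm:example}). We use neither the continuation argument of
\cite{GL14} nor the result of \cite{GS22}.

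The idea is to put in the branch points before they are needed. The critical
points of $z+z^n$ form a dense ring near the unit circle, and we place this ring
just outside the initial domain. For large $n$ it acts as an absorbing wall:
fluid which reaches it passes to other sheets, with little effect on the
conformal geometry seen from the source. The wall holds the blob in place until
so much fluid has been injected that the initial shape can no longer cause
singularities. The main task is to show that none arise at the wall itself.

Several ingredients come from earlier work. Hedenmalm and Shimorin \cite{HS},
and then Hedenmalm and Olofsson \cite{HO}, proved that the flow starting from a
\emph{point} on a simply connected real-analytic surface of nonpositive
curvature stays smooth and simply connected. From them we take the combination
of Sakai's regularity theorem \cite{Sakai91} with the biharmonic Green function,
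whose use in this circle of problems goes back to \cite{DKSS}.
Lemma~\ref{lem:radial} is a local estimate in that spirit. Inside the wall we
develop the maximum principle for a radial derivative proposed in
\cite[Section~7]{GL14}, together with Caffarelli's method of directional
monotonicity (see \cite{PSU}). For analytic data and small time this part
overlaps with \cite{GS22}. In the plane itself, global results are known for
star-shaped initial domains, see \cite{GPV} and, for Lipschitz boundaries,
\cite{CJK}, \cite{Liang}.

\subsection{Contents of paper}

Section~\ref{sec:prep} collects facts on weak solutions and their boundaries.
The surface is constructed in Section~\ref{sec:surface}. In
Section~\ref{sec:limit} we study the limit $n\to\infty$ on bounded time
intervals, and Section~\ref{sec:disk} contains the estimates which exclude cusps
and double points. The main theorem is stated and proved in
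Section~\ref{sec:global}. The chord-arc example is given in
Section~\ref{sec:example}.

\section{Preparatory material}\label{sec:prep}

\subsection{List of notations}

\begin{itemize}
\item $\D(a,r)$ is the open disk with center $a$ and radius $r$,
$\D_r=\D(0,r)$, and $m$ is area measure.
\item $G_\Omega$ is the Green function of $\Omega$ with singularity
$\log(1/|z|)$ at the origin, extended by zero.
\item A holomorphic function $Y$ is also regarded as a vector field. For real
$u$ we write $Yu=2\re(Y\partial u)$, where $\partial=\partial/\partial z$. Then
\begin{equation}\label{commute}
\Delta(Yu)=\dv\big((\Delta u)Y\big).
\end{equation}
\item A Lipschitz domain is one which locally, after a rotation, is the region
below the graph of a Lipschitz function.
\item The Riemann map $F:\D\to\Omega$ is normalized by $F(0)=0$, $F'(0)>0$.
\end{itemize}

\subsection{Weak solutions and their potentials}

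Let $D\ni0$ be a bounded simply connected Lipschitz domain, and consider a
weight
\begin{equation}\label{weight}
w=|p'|^2+\eta e^{A|z|^2},
\end{equation}
where $p$ is a nonconstant polynomial, $A>0$ and $\eta\geq0$. The case of
interest is $\eta=0$, and the second term serves as a regularization. Note that
$\log w$ is subharmonic.

Let $u_t$ be the smallest nonnegative function on $\C$ with
$\Delta u_t\leq w\chi_{\C\setminus D}-2\pi t\delta_0$. Set
$\Omega(t)=\{u_t>0\}$ for $t>0$, and $\Omega(0)=D$. We recall the following from
the theory of obstacle problems and partial balayage \cite{GuSa}, \cite{PSU},
\cite[Section~4]{GL14}. The function $u_t$ has compact support, is $C^1$ away
from the origin, and satisfies
\begin{equation}\label{pde}
\Delta u_t=w\chi_{\Omega(t)\setminus D}-2\pi t\delta_0 .
\end{equation}
It increases with $t$, and decreases when the density $w\chi_{\C\setminus D}$ is
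increased. The set $\Omega(t)$ is connected and contains $D$. By the maximum
principle,
\begin{equation}\label{green}
(t-s)G_{\Omega(s)}\leq u_t-u_s\leq(t-s)G_{\Omega(t)}\quad(0\leq s\leq t).
\end{equation}
Hence $t\mapsto u_t$ is continuous in $C^1_{\rm loc}(\C\setminus\{0\})$, and
$\Omega(t)=\bigcup_{s<t}\Omega(s)$ for $t>0$.

If $u\geq0$ and $|\Delta u|\leq M$ in $\D(z,3r)$, then Harnack's inequality and
the gradient estimate give
\begin{equation}\label{harnack}
\sup_{\D(z,2r)}(u+r|\nabla u|)\leq C\big(\inf_{\D(z,2r)}u+Mr^2\big).
\end{equation}
Let $z\in\Omega(t)$ be at a small distance $d$ from $\partial\Omega(t)$. Since
$d\leq|z-a|$ for every zero $a$ of $w$ on $\partial\Omega(t)$, we have
$w\leq Cw(z)$ in $\D(z,3d)$. Therefore
\begin{equation}\label{growth}
u_s(z)+d|\nabla u_s(z)|\leq Cw(z)d^2\quad(s\leq t).
\end{equation}

This shows that $\{\Omega(t)\}$ satisfies (\ref{weak}) with $\tilde m=wm$.
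Indeed, take cut-off functions $0\leq\chi_\varepsilon\leq1$ in $\Omega(t)$ which
vanish for $d<\varepsilon$, equal one for $d>2\varepsilon$, and have derivatives
of order $j$ of size $O(\varepsilon^{-j})$. Then
$\int h\,\Delta(\chi_\varepsilon(u_t-u_s))\geq0$. By (\ref{growth}), the terms
containing derivatives of $\chi_\varepsilon$ are
$O(\int_{d\leq2\varepsilon}|h|w\,dm)$, which tends to zero.

The next lemma is a standard device of Caffarelli.

\begin{lemma}\label{lem:local}
Let $u=u_t$, let $B=\D(x,r)$ be disjoint from $D$, and let $Y$ be holomorphic
near $\overline B$. Suppose that $\dv(wY)+\Lambda w\geq c>0$ in $B$ for a
constant $\Lambda$, and that $Yu+\Lambda u\leq cr^2/4$ on $\partial B$. Then
$Yu+\Lambda u\leq0$ at $x$.
\end{lemma}

\begin{proof}
Outside $\Omega(t)$ we have $u=|\nabla u|=0$. By (\ref{commute}), the function
$Yu+\Lambda u-c|z-x|^2/4$ is subharmonic in $B\cap\Omega(t)$, and it is
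nonpositive on the boundary of that set.
\end{proof}

With $Y=0$, $\Lambda=1$ we get the following, where zeros of $w$ are handled by
enclosing them in small circles and using the maximum principle.
\begin{equation}\label{stay}
\begin{gathered}
\text{A compact subset of $\C\setminus\overline{\Omega(\tau)}$ is disjoint
from $\Omega(t)$}\\
\text{for all $t$ sufficiently close to $\tau$.}
\end{gathered}
\end{equation}

\subsection{Boundary points and conformal maps}

Write $u=u_t$, $\Omega=\Omega(t)$, and assume that $\Omega$ is simply connected.
Let $y\in\partial\Omega\setminus\overline D$ with $w(y)>0$. Then $\Omega$ has a
Schwarz function at $y$, that is, a function $S$ which near $y$ is holomorphic
in $\Omega$, continuous in $\overline\Omega$ and equal to $\bar z$ on
$\partial\Omega$. To see this, choose a real-analytic $W$ with $\Delta W=w$ near
$y$ and write $\partial W=\Psi(z,\bar z)$ with $\Psi$ holomorphic. The equation
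$\Psi(z,S(z))=\partial(W-u)(z)$ is then solved by the implicit function theorem.

Since $y$ is not an isolated boundary point, Sakai's theorem
\cite[Theorem~5.2]{Sakai91} leaves three possibilities near $y$.
\begin{itemize}
\item {\bf Regular point}: $\Omega$ is one side of a regular analytic arc.
\item {\bf Cusp}: $\Omega$ is the conformal image of a half-disk under a
function which is holomorphic in the full disk and has a simple critical point
at the center. The center corresponds to $y$ and the diameter to
$\partial\Omega$.
\item {\bf Double point}: $\Omega$ has two components, bounded by regular
analytic arcs which are tangent at $y$.
\end{itemize}
We allow the two arcs in the last case to coincide. This covers Sakai's
degenerate case, where $\partial\Omega$ is a subset of an analytic arc, because
$u$ is then real-analytic near $y$ and so vanishes on the whole arc.

Let $F$ be the Riemann map of $\Omega$. By reflection, $y$ corresponds to one
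point of $\partial\D$ in the first two cases and to two points in the third. At
these points $F$ is analytic, and $F'$ vanishes only in the case of a cusp.
Throughout the paper we put
\begin{equation}\label{pullback}
f=p\circ F,\quad v=u\circ F,\quad \nu=(w\circ F)|F'|^2,\quad
\kappa=1+\frac{1}{2\nu}\frac{\partial\nu}{\partial r}.
\end{equation}
The function $\nu$ is subharmonic in $\D$, and $0\leq v\leq t\log(1/|\zeta|)$ by
(\ref{green}). We use $\kappa$ only on $\partial\D$.

\begin{lemma}\label{lem:extend}
Let $N$ be a disk centered on $\partial\D$ such that $F(N\cap\D)$ has positive
distance from $D$. Then $v$ is smooth in $N\cap\overline\D$, with $\Delta v=\nu$
there and $v=|\nabla v|=0$ on $N\cap\partial\D$. If $\eta=0$, then $f$ extends
analytically across $N\cap\partial\D$, and $F$ extends continuously to it.
\end{lemma}

\begin{proof}
For $\eta>0$ this follows from the analyticity of $F$. Let $\eta=0$. Since $f'$
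has only finitely many zeros in $\D$ and $\Delta v=|f'|^2$, the function
\begin{equation}\label{schwarz}
S=\bar f-4\,\partial v/f'
\end{equation}
is holomorphic in the part of $N\cap\D$ close to $\partial\D$. By
(\ref{growth}), $\partial v/f'=(\partial u/p')\circ F$ tends to zero at the
circle. So do $\im(f+S)$ and $\re(f-S)$. By reflection $f$ extends analytically,
with $f(\zeta)=\overline{S(1/\bar\zeta)}$ outside $\D$. The assertions on $v$
follow. The cluster set of $F$ at a point $\zeta$ of the arc is connected and
lies in the finite set $p^{-1}(f(\zeta))$, so $F$ is continuous.
\end{proof}

Besides the Carath\'eodory kernel theorem we need two classical facts on a
bounded Riemann map $F:\D\to\Omega$, see \cite{Pom}. By Lindel\"of's theorem, a
limit of $F$ along a curve ending at $\zeta\in\partial\D$ is also the radial
limit at $\zeta$. By Beurling's estimate, every curve $\gamma\subset\Omega$
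satisfies
\begin{equation}\label{beurling}
\diam F^{-1}(\gamma)\leq C\big(\diam\gamma/F'(0)\big)^{1/2}
\end{equation}
with an absolute constant $C$.

\section{Construction of the Riemann surface}\label{sec:surface}

\subsection{A normal form for the initial data}

\begin{definition}
A pair $(\Omega_0,p_0)$ is {\bf admissible} if $\Omega_0\ni0$ is a bounded
simply connected Lipschitz domain, $p_0$ is holomorphic and nonconstant near
$\overline{\Omega_0}$ with $p_0(0)=0$, and $\partial\Omega_0$ is of class $C^2$
near those zeros of $p_0'$ which lie on it.
\end{definition}

The initial blob is $\Omega_0$, spread over the plane by $p_0$. A planar
Lipschitz blob has $p_0(z)=z$. The data of \cite{GL14} are $\Omega_0=\D$,
$p_0=f(\cdot,0)$.

\begin{proposition}\label{prop:normal}
Let $(\Omega_0,p_0)$ be admissible. There are numbers $0<\rho<1<R$, a polynomial
$P$ and a conformal map $\Phi$ of a neighborhood of $\overline{\Omega_0}$ onto
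$\D_R$ such that $\Phi(0)=0$, $\Phi'(0)>0$, $p_0=P\circ\Phi$, and
$D_0=\Phi(\Omega_0)$ is relatively compact in $\D_\rho$.

They can be chosen together with a number $\Lambda>0$, a Jordan curve
$\Gamma\subset D_0$ around the origin and holomorphic functions $X$, $b$ in
$\D_R$, so that the fields $X_\alpha=(1+\alpha b)X$, $\alpha\in\overline\D$,
have the following properties.
\begin{itemize}
\item[(a)] $P'$ and $b$ have no zeros in $\D_R\setminus\overline{D_0}$.
\item[(b)] $X_\alpha(0)=0$, $\re(X_\alpha/z)>0$ in $\D_R$, and the backward flow
of $X_\alpha$ immediately takes $\overline{D_0}$ into $D_0$.
\item[(c)] $\dv(|P'|^2X_\alpha)+\Lambda|P'|^2\geq|P'|^2$ in $\D_R\setminus D_0$.
\item[(d)] If $U$ is harmonic in $D_0\setminus\{0\}$ and
$G_{D_0}\leq U\leq\log(R/|z|)$ there, then $X_\alpha U+\Lambda U<0$ on $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it The fields.} Call a vector $e$ outward at $x\in\partial\Omega_0$ if there
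is $\delta>0$ such that $z-se'\in\Omega_0$ whenever $z\in\overline{\Omega_0}$,
$|z-x|<\delta$, $|e'-e|<\delta$ and $0<s<\delta$. This is an open condition on
$(x,e)$. Since $\Omega_0$ is Lipschitz, the outward vectors at $x$ form a
nonempty convex cone, which does not contain $0$. Let $a_1,\dots,a_l$ be the
zeros of $p_0'$ on $\partial\Omega_0$. A partition of unity gives a continuous
outward field $e(x)$ which is the outer normal at each $a_j$.

For small $s$ the loop $x\mapsto x-se(x)$ lies in $\Omega_0$, where it can be
contracted to $0$. Hence $e(x)$ is homotopic to $x$ through nonvanishing fields,
and $e(x)/x$ has a continuous argument. By Walsh's theorem, every continuous
real function on a Jordan curve is a uniform limit of harmonic polynomials. So
this argument can be approximated by $\im k$ with $k$ a polynomial, and after a
small correction by interpolation there is equality at the $a_j$. Put
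$$
X=ze^{k(z)},\qquad b=c\prod_j(z-a_j).
$$
If the approximation is good enough and $c,\beta_0>0$ are small, then $|b|<1$
near $\overline{\Omega_0}$ and all the fields $e^{\I\beta}X_\alpha$,
$|\beta|\leq\beta_0$, are outward on $\partial\Omega_0$. Their backward flows
fix $0$ and take $\overline{\Omega_0}$ into $\Omega_0$.

{\it The number $\Lambda$.} We have
$$
\dv(|p_0'|^2X_\alpha)=2|p_0'|^2\re\big(X_\alpha'+X_\alpha p_0''/p_0'\big).
$$
Near $a_j$ the expression in parentheses is a positive multiple of
$e(a_j)/(z-a_j)$ plus a bounded function. The domain contains a disk, of radius
$r$ say, which is tangent to $\partial\Omega_0$ at $a_j$. Outside that disk
$\re[e(a_j)/(z-a_j)]\geq-1/(2r)$. Thus the analogue of (c) holds in a
neighborhood of $\overline{\Omega_0}$ for some $\Lambda>0$.

{\it The curve $\Gamma$.} Let $G=G_{\Omega_0}$. Schwarz' lemma, applied to the
backward flows, gives $(e^{\I\beta}X_\alpha)G\leq0$ for $|\beta|\leq\beta_0$.
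Hence $X_\alpha G\leq-\sin\beta_0\,|X_\alpha||\nabla G|$. By Koebe's theorem
$|\nabla G|/G\to\infty$ at $\partial\Omega_0$. So $X_\alpha G+\Lambda G<0$, for
all $\alpha$, on a level curve $\Gamma$ of $G$ close to the boundary.

{\it The coordinate.} Let $V\supset\overline{\Omega_0}$ be the image of
$\Omega_0$ under the flow of $X$ for a short time $s>0$. For small $s$ the
fields $e^{\I\beta}X_\alpha$ are outward on $\partial V$, and $p_0'$ has no
zeros in $V\setminus\overline{\Omega_0}$. Moreover $G_V-G\to0$ locally uniformly
in $\Omega_0$ as $s\to0$. We can therefore fix $s$ so that
$X_\alpha U+\Lambda U<0$ on $\Gamma$ for all harmonic $U$ between $G$ and $G_V$.

Map $V$ conformally onto a disk $\D_{R_1}$, fixing $0$. Choose $R_1>1$ so that
$\overline{\Omega_0}$ goes into $\D_\rho$ for some $\rho<1$. Transport the
vector fields, the function $b$ and the area form to the new coordinate. The
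inequalities obtained so far are invariant. Schwarz' lemma gives
$\re(e^{\I\beta}X_\alpha/z)\geq0$, and hence $\re(X_\alpha/z)>0$ because
$X_\alpha/z\neq0$. The function $p_0$ becomes a function $p_1$ holomorphic in
$\D_{R_1}$.

{\it The polynomial.} It is known that $p_1$ is conformally equivalent to a
polynomial on smaller disks, see \cite{Ri}, \cite{RY} and the references there.
We need the equivalence to be close to the identity, and include the short
argument. Fix $1<R<R_2<R_1$. Let $Z$ be a polynomial whose zeros, with
multiplicity, are those of $zp_1'(z)^2$ in $\overline{\D_{R_2}}$. Write
$p_1=P_1+Zh$ with $P_1$ a polynomial and $h$ holomorphic, and replace $h$ by a
Taylor polynomial. This gives a polynomial $P=p_1+(p_1')^2\epsilon$, where
$\epsilon$ is holomorphic and as small as we wish on $\overline{\D_{R_2}}$, and
$\epsilon(0)=0$. For small $y$,
$$
p_1\big(z+p_1'(z)y\big)=p_1(z)+p_1'(z)^2\big(y+y^2E(z,y)\big)
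$$
with $E$ holomorphic and bounded. Solve $y+y^2E(z,y)=\epsilon(z)$ for a small
holomorphic $y(z)$ and put $\sigma=z+p_1'y$. Then $p_1\circ\sigma=P$,
$\sigma(0)=0$, and $\sigma$ is as close to the identity as we wish. We change
coordinate by $\sigma^{-1}$, restrict to $\D_R$, and rotate to get $\Phi'(0)>0$.
Properties (a)--(c) persist. Property (d) holds because
$\Phi^{-1}(\D_R)\subset V$.
\end{proof}

\subsection{The covering maps}

We fix the above data and a number $\rho_1$ with $\rho<\rho_1<1$. Define
$$
h_n(z)=z+z^n,\qquad p_n=P\circ h_n .
$$
Locally uniformly in $\D$, $h_n$ tends to the identity. For large $n$ let $D_n$
and $\Gamma_n$ be the preimages of $D_0$ and $\Gamma$ under the univalent map
$h_n|_{\D_\rho}$. Then $\overline{D_n}\subset\D_\rho$, and
$\psi=h_n^{-1}\circ\Phi$ is conformal near $\overline{\Omega_0}$, with
\begin{equation}\label{factor}
\psi(\Omega_0)=D_n,\qquad p_0=p_n\circ\psi .
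\end{equation}

By (b) we can choose $A$ so large that $\dv(e^{A|z|^2}X_\alpha)>0$ on
$\overline\D\setminus D_0$ for all $\alpha$. \emph{From now until the end of
Section~\ref{sec:global}, the notation of Section~\ref{sec:prep} refers to
$p=p_n$, $D=D_n$, this $A$, and $0\leq\eta\leq1/n$.}

Let $X_\alpha^n=(X_\alpha\circ h_n)/h_n'$ be the pulled back fields. Their
backward flows preserve $D_n$. For each $r<1$ and all large $n$,
\begin{equation}\label{fields}
\re(X^n_\alpha/z)>0,\quad\dv(wX_\alpha^n)+\Lambda w\geq|p_n'|^2
\quad\text{on }\overline{\D_r}\setminus D_n,
\end{equation}
and $p_n'$, $b\circ h_n$ have no zeros in
$\overline{\D_r}\setminus\overline{D_n}$.

\section{The limit of many branch points}\label{sec:limit}

We first need a nondegeneracy estimate which is not disturbed by the zeros of
the weight.

\begin{lemma}\label{lem:nondeg}
For each $0<r<1$ there is $c(r)>0$ such that the following holds for all large
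$n$ and all $\eta$, $t$. If $x\in\Omega(t)$, $|x|\leq2$ and
$\D(x,r)\cap D_n=\emptyset$, then $x$ can be joined in $\Omega(t)\cap\D(x,r)$ to
a point where $u_t\geq c(r)$.
\end{lemma}

\begin{proof}
We claim that there is $\delta>0$ such that, for large $n$, every curve
$\gamma\subset\overline{\D_3}$ with $\diam\gamma\geq r$ has
$\diam p_n(\gamma)\geq\delta$. Otherwise $\diam p_n(\gamma_n)\to0$ for such
curves $\gamma_n$, along a sequence of $n\to\infty$. A set
$\{|P-a|\leq\varepsilon\}$ is covered by $\deg P$ disks whose radii tend to zero
with $\varepsilon$, uniformly in $a$. Hence $\diam h_n(\gamma_n)\to0$, that is,
$z^n=c_n-z+o(1)$ on $\gamma_n$ for some constants $c_n$.

Choose $z_n\in\gamma_n$ with $|z_n-c_n|\geq r/2$, and follow $\gamma_n$ from
$z_n$ until it first meets $|z-z_n|=r/8$. On this subarc
$|(z/z_n)^n-1|\leq1/2$ for large $n$. By continuity $z/z_n=1+O(1/n)$ on it,
which is false at the end point. This proves the claim.

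Let $W$ be the component of $\Omega(t)\cap\{|p_n-p_n(x)|<\delta/2\}$ containing
$x$. By the claim, $W\subset\D(x,r)$. The function $u_t-|p_n-p_n(x)|^2/4$ is
subharmonic in $W$ and positive at $x$, so it is positive at some point of
$\partial W$. That point is not on $\partial\Omega(t)$. Thus
$|p_n-p_n(x)|=\delta/2$ and $u_t>\delta^2/16$ there. Take $c(r)=\delta^2/16$.
\end{proof}

In the rest of this section we consider sequences $n_k\to\infty$,
$0\leq\eta_k\leq1/n_k$ and $t_k>0$, with $t_k\to t<\infty$. An index $k$ marks
the corresponding objects $u_k$, $\Omega_k$, $F_k$ and so on.

\begin{proposition}\label{prop:limit}
We have $\Omega_k\subset\D_{1+o(1)}$. After passing to a subsequence, $u_k$
converges to a function $u$ vanishing outside $\D$, uniformly outside each
neighborhood of $0$, and the following hold.
\begin{itemize}
\item[(i)] For each $r<1$ and all large $k$,
\begin{equation}\label{monotone}
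X_\alpha^{n_k}u_k\leq0\quad\text{on }\overline{\D_r}\setminus D_{n_k},
\text{ for all }\alpha\in\overline\D.
\end{equation}
\item[(ii)] If $t>0$, then $\Omega_k$ converges to $\Omega_\infty=\{u>0\}$ in
the sense of kernels. Near each of its boundary points outside $\overline{D_0}$,
$\Omega_\infty$ is a Lipschitz domain.
\end{itemize}
\end{proposition}

\begin{proof}
Given $\varepsilon,M>0$, we have $|p_n'|^2\geq M$ on $|z|\geq1+\varepsilon$ for
large $n$. The solution for the density $M\chi_{\{|z|>1+\varepsilon\}}$ occupies
a disk of radius $((1+\varepsilon)^2+2t_k/M)^{1/2}$. By comparison
$\Omega_k\subset\D_{1+o(1)}$, and (\ref{green}) gives
\begin{equation}\label{squeeze}
t_kG_{D_{n_k}}\leq u_k\leq t_k\log^+\frac{1+o(1)}{|z|}.
\end{equation}
The weights converge to $w_\infty=|P'|^2$ locally uniformly in $\D$. So a
subsequence of $u_k+t_k\log|z|$ converges in $C^1_{\rm loc}(\D)$, and with
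(\ref{squeeze}) this gives the stated convergence.

The limit vanishes on $\partial\D$ and has bounded Laplacian in
$\D\setminus\{0\}$. Hence its restriction to $\overline\D\setminus\{0\}$ is
$C^1$. In $\{u>0\}\setminus\{0\}$ it satisfies $\Delta u=w_\infty\chi$, where
$\chi=\chi_{\C\setminus D_0}$.

We claim that $H=X_\alpha u+\Lambda u$ is nonpositive in $\D\setminus D_0$. If
$t=0$ then $u=0$, so let $t>0$. By (b), $X_\alpha\chi\geq0$ as a distribution.
By (\ref{commute}) and (c),
$$
\Delta H=\big(\dv(w_\infty X_\alpha)+\Lambda w_\infty\big)\chi
+w_\infty X_\alpha\chi\geq0
$$
in the part of $\{u>0\}$ outside $\Gamma$. On $\Gamma$ we have $H<0$, by (d)
applied to $u/t$. At zeros of $u$ in $\D$ we have $H=0$. On $\partial\D$ the
gradient of $u$ is a nonnegative multiple of the inner normal, so $H\leq0$ by
(b). The maximum principle proves the claim.

For (i) we may assume $r>\rho$. Near the circle $|z|=r$ the functions
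$H_k=X_\alpha^{n_k}u_k+\Lambda u_k$ converge to $H\leq0$, uniformly in $z$ and
$\alpha$, and $|p_{n_k}'|$ is bounded below. By (\ref{fields}) and
Lemma~\ref{lem:local}, $H_k\leq0$ on this circle for large $k$. By
(\ref{squeeze}), property (d) applies to $(u_k\circ h_{n_k}^{-1})/t_k$ for large
$k$, also when $t=0$. Hence $H_k<0$ on $\Gamma_{n_k}$. As above, $H_k$ is
subharmonic in the part of $\Omega_k$ between the two curves and vanishes
outside $\Omega_k$. So $H_k\leq0$ between the curves, and (i) follows.

For (ii), maximize over $\alpha$ in the claim. This gives
$$
Xu+|b||X||\nabla u|\leq0\quad\text{a.e. in }\D_R\setminus D_0 .
$$
Near each point of $\D_R\setminus\overline{D_0}$ the Lipschitz function $u$ is
therefore nonincreasing in an open cone of directions. This implies the
Lipschitz property of $\Omega_\infty$. A zero of $u$ on $\partial D_0$ is a
limit of zeros outside $\overline{D_0}$, as is seen by following the flow of
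$X$. Thus $\{u=0\}$ is the closure of its interior.

By Lemma~\ref{lem:nondeg}, an interior point of $\{u=0\}$ lies outside
$\Omega_k$ for large $k$. Every compact subset of $\Omega_\infty$ lies in
$\Omega_k$ for large $k$. Finally $\Omega_\infty$ is connected, since $u$ would
be subharmonic in a component not containing $0$. These facts give the kernel
convergence.
\end{proof}

\begin{lemma}\label{lem:corresp}
In the situation of Proposition~\ref{prop:limit}, suppose that the $\Omega_k$
are simply connected and that $x_k\in\partial\Omega_k$ tend to a point
$x\in\partial\D$. Then $t>0$, and $F_k$ converges locally uniformly to the
Riemann map $F_\infty$ of $\Omega_\infty\subset\D$. There is
$\zeta_0\in\partial\D$ such that:
\begin{itemize}
\item[(i)] $F_\infty$ has radial limit $x$ at $\zeta_0$;
\item[(ii)] if $z_k\in\Omega_k$ and $z_k\to x$, then $F_k^{-1}(z_k)\to\zeta_0$;
\item[(iii)] for each $0<\varepsilon<1-\rho$ there is a disk $N$ centered at
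$\zeta_0$ with $F_k(N\cap\D)\subset\D(x,\varepsilon)$ for all large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nondeg} shows that $u$ does not vanish identically near $x$. So
$t>0$, $x\in\partial\Omega_\infty$, and the kernel theorem applies. By the
Lipschitz property and (\ref{beurling}), $F_\infty^{-1}$ extends continuously to
$\overline{\Omega_\infty}\setminus\overline{\D_\rho}$. Put
$\zeta_0=F_\infty^{-1}(x)$. Lindel\"of's theorem gives (i), and also shows that
the extension is injective.

Suppose that $z_k\in\Omega_k$ and $z_k\to y$, with $\rho<|y|<2$. For small
$r>0$, Lemma~\ref{lem:nondeg} joins $z_k$ in $\Omega_k\cap\D(z_k,r)$ to a point
$y_k$ which, for large $k$, lies in the compact set
$\{u\geq c(r)/2\}\subset\Omega_\infty$. On this set $F_k^{-1}\to F_\infty^{-1}$
uniformly. By (\ref{beurling}),
$$
|F_k^{-1}(z_k)-F_\infty^{-1}(y_k)|\leq C\sqrt r+o(1),\qquad
|y_k-y|\leq r+o(1).
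$$
Letting $r\to0$ we get $y\in\overline{\Omega_\infty}$ and
$F_k^{-1}(z_k)\to F_\infty^{-1}(y)$. The case $y=x$ is (ii).

If (iii) fails, then along a subsequence there are $\xi_k\to\zeta_0$ in $\D$
with $|F_k(\xi_k)-x|\geq\varepsilon$. Moving $\xi_k$ along the segment towards a
point $F_k^{-1}(z_k)$ as in (ii), we may assume that equality holds. A limit
point $y$ of $F_k(\xi_k)$ then satisfies $y\neq x$ and
$F_\infty^{-1}(y)=\zeta_0$. This contradicts injectivity.
\end{proof}

\section{Estimates in the unit disk}\label{sec:disk}

\subsection{A radial inequality}

If $V$ is smooth on $\overline\D$ and $V=|\nabla V|=0$ on $\partial\D$, then
$16\pi V$ is the integral of $\Delta^2V$ against the biharmonic Green function
$$
|z-\xi|^2\log\Big|\frac{z-\xi}{1-\bar\xi z}\Big|^2+(1-|z|^2)(1-|\xi|^2),
$$
see for example \cite{DKSS}. Taking the Laplacian in $z$ gives
\begin{equation}\label{repr}
\Delta V(z)=\frac1{4\pi}\int_\D K(z,\xi)\,\Delta^2V(\xi)\,dm(\xi)
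\quad(z\in\overline\D),
\end{equation}
where
$$
K(z,\xi)=\log(1-s)+s+\frac{|z|^2(1-|\xi|^2)^2}{|1-\bar\xi z|^2},\qquad
s=\frac{(1-|z|^2)(1-|\xi|^2)}{|1-\bar\xi z|^2}.
$$
The kernel is smooth on $\overline\D\times\overline\D$ off the diagonal. As a
function of $\xi$ it vanishes there on $\partial\D$, together with its gradient.
We have $\log(1-s)+s\leq0$, and $|\zeta/r-\xi|\geq|\zeta-\xi|$ when $|\zeta|=1$
and $0<r<1$. Therefore
\begin{equation}\label{kernel}
K(r\zeta,\xi)\leq\frac{(1-|\xi|^2)^2}{|\zeta-\xi|^2}=K(\zeta,\xi).
\end{equation}

The point of the next lemma is that no bound on $\nu$ enters the constant.

\begin{lemma}\label{lem:radial}
Let $N=\D(\zeta_0,2\delta)$, where $|\zeta_0|=1$. Let $v$ be smooth in
$N\cap\overline\D$, with $|v|\leq M$ and with $v=|\nabla v|=0$ on
$N\cap\partial\D$. Suppose that $\nu=\Delta v$ is subharmonic. Then
$$
\nu(r\zeta)\leq\nu(\zeta)+C_\delta M(1-r)
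$$
whenever $|\zeta|=1$, $0<r<1$, and both $\zeta$ and $r\zeta$ lie in
$\D(\zeta_0,\delta/2)$.
\end{lemma}

\begin{proof}
Take a smooth $\chi\geq0$ with compact support in $N$ and equal to one on
$\D(\zeta_0,\delta)$. Then $\Delta^2(\chi v)=\chi\Delta\nu+Lv$. Here $L$ is a
differential operator of order three whose coefficients are supported in
$N\setminus\D(\zeta_0,\delta)$. Put $k=K(\zeta,\cdot)-K(r\zeta,\cdot)$. By
(\ref{repr}) and (\ref{kernel}),
$$
4\pi\big(\nu(\zeta)-\nu(r\zeta)\big)\geq\int_\D k\,Lv\,dm=\int_\D v\,L^*k\,dm,
$$
where $L^*$ is the formal adjoint. There are no boundary terms: each would
contain a derivative of $k$ and a derivative of $v$ of total order at most two,
and one of these vanishes on $\partial\D$. Since $K$ is smooth off the diagonal,
$|L^*k|\leq C_\delta(1-r)$.
\end{proof}

\subsection{Large times}

\begin{lemma}\label{lem:large}
There is $T$ such that the following holds for all large $n$, all
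$0\leq\eta\leq1/n$ and all $t\geq T$. The domain $\Omega(t)$ contains
$\overline{\D_{\rho_1}}$, and if it is simply connected, then $\nu>0$ and
$\kappa>0$ on $\partial\D$.
\end{lemma}

\begin{proof}
The constants below do not depend on $n$, $\eta$ or $t$. Fix $\rho_1<r<1$. The
weights are uniformly bounded on $\D_r$, so (\ref{pde}) and the minimum
principle give $u_t\geq t\log(r/|z|)-C$ there. This proves the first assertion.

By Schwarz' lemma, $E=F^{-1}(D_n)$ then lies in $\D_{\rho/\rho_1}$. Let $\mu$ be
the convolution of $\nu\chi_E$ with a fixed radial mollifier of small support.
It is supported in a fixed compact subset of $\D$, and its mass is
$\int_{D_n}w\,dm\leq C$. By the mean value property there is a function $W$ with
compact support in $\D$ and $\Delta W=\nu\chi_E-\mu$. Put
$$
V=v+W-t\Big(\log\frac1{|z|}-\frac{1-|z|^2}{2}\Big).
$$
Then $\Delta V=\nu-2t-\mu$, and by Lemma~\ref{lem:extend} formula (\ref{repr})
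applies. For $z$ near $\partial\D$ it reads
$$
\nu(z)=2t+\frac1{4\pi}\int_\D K(z,\xi)\Delta\nu(\xi)\,dm(\xi)
-\frac1{4\pi}\int_\D\Delta_\xi K(z,\xi)\,\mu(\xi)\,dm(\xi).
$$
The last term is uniformly bounded in $C^1$ near $\partial\D$. Since
$\Delta\nu\geq0$, (\ref{kernel}) gives $\nu\geq2t-C$ and
$\partial\nu/\partial r\geq-C$ on $\partial\D$. It remains to take $T$ large.
\end{proof}

\subsection{Loops of the boundary}

The following is a form of the Gauss-Bonnet theorem.

\begin{lemma}\label{lem:loop}
Let $\Omega=\Omega(t)$ be simply connected, and let $I\subset\partial\D$ be a
closed arc along which $F$ is analytic and $\nu>0$. Suppose that $F$ takes the
same value at the two distinct end points of $I$, and that $F(I)$ lies in a
closed Jordan region which does not contain $\Omega$. Then
$\int_{I'}\kappa\,d\theta\leq-\pi$ for some subarc $I'$ of $I$.
\end{lemma}

\begin{proof}
As $F$ is locally injective on $I$, there is a shortest nondegenerate subarc
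$I'$ whose end points have the same image. Then $F(I')$ is a Jordan curve in
$\partial\Omega$ with at most one corner. Its interior $H$ does not contain the
connected set $\Omega$, hence is disjoint from it. Since $\Omega$ lies to the
left, the curve is traversed clockwise. By the theorem of turning tangents,
$$
\int_{I'}\re\Big(1+\frac{\zeta F''}{F'}\Big)d\theta\leq-2\pi+\pi .
$$
The outer normal of $\Omega$ points into $H$, so
$$
\int_{I'}\frac{\partial}{\partial r}\log(w\circ F)\,d\theta
=-\int_H\Delta\log w\leq0 .
$$
The first integrand plus half the second equals $\kappa$.
\end{proof}

\section{Global simply connected solutions}\label{sec:global}

\begin{theorem}\label{thm:main}
Let $(\Omega_0,p_0)$ be admissible. There is a polynomial $P$ such that, for
every sufficiently large $n$, the surface $\mathcal M=\C$ with the covering map
$p(z)=P(z+z^n)$ has the following properties.
\begin{itemize}
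\item[(i)] There is a conformal map $\psi$ of a neighborhood of
$\overline{\Omega_0}$ into $\mathcal M$ with $\psi(0)=0$, $\psi'(0)>0$ and
$p_0=p\circ\psi$.
\item[(ii)] The weak solution $\{\Omega(t)\}$ on $\mathcal M$ with
$\Omega(0)=\psi(\Omega_0)$ exists and is simply connected for all
$0\leq t<\infty$.
\item[(iii)] The time $t_0=\inf\{t:\overline{\Omega(0)}\subset\Omega(t)\}$ is
finite, and it is zero if $\partial\Omega_0$ is of class $C^2$. Let $F(\cdot,t)$
be the Riemann map of $\Omega(t)$ and let $f=p\circ F$. For every $t>t_0$ the
function $f(\cdot,t)$ is analytic on $\overline\D$, and $f'\neq0$ on
$\partial\D$.
\item[(iv)] After at most $\deg p-1$ points have been removed from
$(t_0,\infty)$, $f$ is continuously differentiable in $(\zeta,t)$ up to
$\partial\D$ and solves (\ref{pg}) and (\ref{lk}).
\end{itemize}
\end{theorem}

The proof rests on the following uniform regularity statement.

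\begin{proposition}\label{prop:regular}
For all sufficiently large $n$ the following holds whenever $0\leq\eta\leq1/n$,
$t>0$ and $\Omega=\Omega(t)$ is simply connected.
\begin{itemize}
\item[(a)] If $\eta>0$, then every $x\in\partial\Omega$ with $|x|\geq\rho_1$ is
regular.
\item[(b)] If $\eta=0$ and $\overline{D_n}\subset\Omega$, then $f'\neq0$ on
$\partial\D$. If in addition $p_n'\neq0$ on $\partial\Omega$, then every point
of $\partial\Omega$ is regular.
\end{itemize}
\end{proposition}

\begin{proof}
First let $t\geq T$, with $T$ from Lemma~\ref{lem:large}. Then $\nu>0$ on
$\partial\D$, and it remains to exclude double points when $w>0$ on
$\partial\Omega$. Suppose that $F(\zeta)=F(\zeta')$ for distinct
$\zeta,\zeta'\in\partial\D$. The chord between these points is mapped onto a
Jordan curve. One side of the chord is mapped inside this curve and the other
outside. Lemma~\ref{lem:loop} applies to the arc on the first side, and
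contradicts $\kappa>0$.

If the proposition is false, it therefore fails along sequences $n_k\to\infty$,
$\eta_k$ and $t_k\leq T$. We pass to a subsequence as in
Proposition~\ref{prop:limit}. For each $k$ there is a point
$x_k\in\partial\Omega_k\setminus\overline{D_{n_k}}$ such that either
\begin{itemize}
\item[(1)] $x_k=F_k(\zeta_k)$, where $\zeta_k\in\partial\D$ and
$\nu_k(\zeta_k)=0$; or
\item[(2)] $x_k$ is a double point, and $w_k>0$ on $\partial\Omega_k$.
\end{itemize}
We may assume that $x_k\to x\in\overline\D$.

Suppose $|x|<1$. Then $w_k(x_k)>0$ for large $k$, so $x_k$ is a cusp or a double
point. But $b(h_{n_k}(x_k))\neq0$, so by (\ref{monotone}) the function $u_k$ is
nonincreasing near $x_k$ in an open cone of directions. Thus
$\C\setminus\Omega_k$ contains a sector with vertex $x_k$. This is impossible at
a cusp or a double point.

Hence $|x|=1$. Take $\zeta_0$, $\varepsilon$ and a small disk $N$ as in
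Lemma~\ref{lem:corresp}. By Lemma~\ref{lem:extend} and the bound
$0\leq v_k\leq T\log(1/|\zeta|)$, Lemma~\ref{lem:radial} applies to $v_k$. It
gives
\begin{equation}\label{key}
\nu_k(\zeta)\geq\nu_k(r\zeta)-C(1-r)
\end{equation}
for $\zeta\in\partial\D$ near $\zeta_0$ and $r$ near $1$. The constant and the
neighborhoods do not depend on $k$.

Inside $\D$, $\nu_k$ converges locally uniformly to
$\nu_\infty=|P'(F_\infty)F_\infty'|^2$. Now $F_\infty$ maps $\D$ into $\D$,
fixes $0$, and has radial limit $x\in\partial\D$ at $\zeta_0$. By Schwarz'
lemma,
$$
\int_r^1|F_\infty'(s\zeta_0)|\,ds\geq1-|F_\infty(r\zeta_0)|\geq1-r .
$$
Consequently $\limsup_{r\to1}\nu_\infty(r\zeta_0)\geq|P'(x)|^2>0$. Fix $r$ close
to $1$ with $\nu_\infty(r\zeta_0)>C(1-r)$. By (\ref{key}) there are $c>0$ and an
open arc $J\ni\zeta_0$ such that $\nu_k\geq c$ on $J$ for all large $k$. Letting
$r\to1$ in (\ref{key}) we also get $\partial\nu_k/\partial r\geq-C$. Thus
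$$
\nu_k\geq c,\qquad\kappa_k\geq-\frac{C}{2c}\qquad\text{on }J.
$$

By Lemma~\ref{lem:corresp}(ii), all preimages of $x_k$ on $\partial\D$ tend to
$\zeta_0$. This excludes (1) for large $k$. In case (2) the two preimages bound
an arc $I_k\subset J$ whose length tends to zero. Its image lies in
$\overline{\D(x,\varepsilon)}$, which does not contain the origin.
Lemma~\ref{lem:loop} gives $C|I_k|/(2c)\geq\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (i) is (\ref{factor}). Let $n$ be so large that (\ref{fields}) with
$r=\rho_1$, Lemma~\ref{lem:large} and Proposition~\ref{prop:regular} apply, and
that
\begin{equation}\label{flow}
X_0^nu_t\leq0\quad\text{on }\overline{\D_{\rho_1}}\setminus D_n
\quad(0\leq t\leq T,\ 0\leq\eta\leq1/n).
\end{equation}
The last condition holds for all large $n$, since a sequence of counterexamples
would contradict Proposition~\ref{prop:limit}(i).

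\medskip
{\it Proof of (ii).} We first treat $0<\eta\leq1/n$. Put
$$
E(t)=\C\setminus\Omega(t),\qquad E_*(t)=E(t)\setminus\D_{\rho_1}.
$$
The domain $\Omega(t)$ is simply connected exactly when $E(t)$ has no bounded
component. By (\ref{fields}) and (\ref{flow}), the flow of $X^n_0$ carries each
point of $E(t)\cap\D_{\rho_1}$, within $E(t)$, to the circle $|z|=\rho_1$. The
point of arrival depends continuously on the starting point. For $t\geq T$ there
is nothing to carry. So for every $t$ the set $E_*(t)$ is a retract of $E(t)$
which meets each of its components.

An increasing union of simply connected domains is simply connected. It is
therefore enough to show that if $\Omega(\tau)$ is simply connected,
$\tau\geq0$, then so is $\Omega(t)$ for $t$ slightly larger than $\tau$.

The set $E_*(\tau)$ is connected and unbounded. By
Proposition~\ref{prop:regular}(a), each of its points is either an interior
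point of $E(\tau)$ or a regular boundary point. (For $\tau=0$ all are interior.)
So each lies in the closure of exactly one component of the interior of
$E(\tau)$, and this component is locally constant. Hence it is always the
unbounded component, which we call $O$.

Suppose that $t_j\downarrow\tau$ and that $E(t_j)$ has a bounded component. This
component contains a point $x_j\in E_*(t_j)\subset E_*(\tau)$. The $x_j$ are
bounded, so we may assume that $x_j\to x\in E_*(\tau)$. By (\ref{stay}), every
point of $O$ has a neighborhood which lies in the unbounded component of
$E(t_j)$ for large $j$. Thus $x\notin O$, and $x$ is a regular point of
$\partial\Omega(\tau)$.

Let $e$ be the outer normal at $x$, and choose $\Lambda'>0$ with
$\partial_ew+\Lambda'w>0$ at $x$. As we approach $x$ in $\Omega(\tau)$, with $d$
denoting distance to the boundary,
$$
u_\tau=O(d^2),\qquad\partial_eu_\tau=-(w(x)+o(1))\,d .
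$$
Hence $\partial_eu_\tau+\Lambda'u_\tau\leq0$ in a disk around $x$. By continuity
in $t$ and Lemma~\ref{lem:local}, $\partial_eu_{t_j}\leq0$ in a fixed smaller
disk for large $j$. For a fixed small $s>0$ the segment from $x_j$ to $x_j+se$
then lies in $E(t_j)$. Since $x+se\in O$, the point $x_j$ belongs to the
unbounded component of $E(t_j)$ for large $j$. This contradiction settles the
case $\eta>0$.

Now fix $t>0$ and let $\eta\downarrow0$. The potentials increase and are bounded
by the potential for $\eta=0$. They converge locally uniformly away from $0$,
since their Laplacians are uniformly bounded there. The limit satisfies the
defining inequality for $\eta=0$, so by minimality it equals that potential.
Thus the domain for $\eta=0$ is an increasing union of simply connected domains.
This proves (ii). From now on $\eta=0$.

\medskip
{\it Proof of (iii).} Lemma~\ref{lem:large} gives $t_0\leq T$. Suppose that
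$\partial D_n$ is of class $C^2$ and $t>0$. At a zero of $u_t$ on $\partial D_n$
the gradient would vanish, contrary to Hopf's lemma. So $t_0=0$ in this case.
The remaining assertions are Lemma~\ref{lem:extend} and
Proposition~\ref{prop:regular}(b).

\medskip
{\it Proof of (iv).} We write $F_t$, $f_t$ for the maps at time $t$. A zero $a$
of $p'$, of order $l$ say, lies on $\partial\Omega(s)$ for at most one $s>t_0$.
Indeed, let $a=F_s(\zeta)$ with $|\zeta|=1$, and suppose that $u_t(a)=0$ for
some $t>s$. By (\ref{harnack}),
$$
u_t(z)\leq C|z-a|^{2l+2}\leq C'|p(z)-p(a)|^2
$$
near $a$. Since $f_s$ is analytic at $\zeta$, we get
$u_t(F_s(r\zeta))=O((1-r)^2)$. But (\ref{green}) gives
$u_t(F_s(r\zeta))\geq(t-s)\log(1/r)$, a contradiction. We remove the times, at
most $\deg p-1$ in number, at which $p'$ has a zero on the boundary.

Let $\tau>t_0$ be any other time. All points of $\partial\Omega(\tau)$ are
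regular, by Proposition~\ref{prop:regular}(b). The continuity of $u_t$ and
(\ref{stay}) show that $F_t\to F_\tau$ locally uniformly as $t\to\tau$. They
also show that $\Omega(t)$ contains the same zeros of $p'$ for all $t$ near
$\tau$. The functions (\ref{schwarz}) are therefore holomorphic in a fixed
annulus $r_0<|\zeta|<1$, and they converge there locally uniformly. By the
reflection formula and the maximum principle, $f_t\to f_\tau$ uniformly on a
disk of radius greater than one.

Let $s<t$ both tend to $\tau$, and put $\varphi=F_t^{-1}\circ F_s$, so that
$f_s=f_t\circ\varphi$. Then $\varphi$ tends to the identity locally uniformly in
$\D$. Since $f_\tau'\neq0$ on $\partial\D$, local inversion of $f_t$ shows that
the convergence holds in $C^1(\overline\D)$. From (\ref{weak}), applied to
bounded harmonic functions,
$$
\frac1{t-s}\int_{\D\setminus\varphi(\D)}\zeta^j|f_t'|^2\,dm=
\begin{cases}2\pi,&j=0,\\0,&j\geq1.\end{cases}
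$$
The positive measures appearing here concentrate on $\partial\D$, so they
converge weakly to $d\theta$. The set $\D\setminus\varphi(\D)$ is a thin layer,
of radial width $1-|\varphi(e^{\I\theta})|$ at the argument
$\arg\varphi(e^{\I\theta})$. It follows that
$$
\frac{1}{t-s}\log\frac1{|\varphi(e^{\I\theta})|}\,d\theta\longrightarrow
\frac{d\theta}{|f_\tau'(e^{\I\theta})|^2}
$$
weakly. As $\varphi'(0)>0$, the Schwarz integral formula gives
$(t-s)^{-1}\log(\zeta/\varphi(\zeta))\to\mathcal P(\zeta,\tau)$. Hence
$$
\frac{f_t(\zeta)-f_s(\zeta)}{t-s}
=\frac{f_t(\zeta)-f_t(\varphi(\zeta))}{t-s}
\longrightarrow\zeta f_\tau'(\zeta)\mathcal P(\zeta,\tau)\quad(\zeta\in\D),
$$
which is (\ref{lk}). For $t$ near $\tau$ the function $|f_t'|^{-2}$ extends
holomorphically from $\partial\D$ to a fixed annulus, continuously in $t$. So
the right member of (\ref{lk}) extends to a fixed larger disk, continuously in
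$t$. The integrated form of (\ref{lk}) persists in that disk. This gives the
differentiability up to $\partial\D$, and then (\ref{pg}).
\end{proof}

\begin{remark}
Let $f_0$ be analytic on $\overline\D$ with $f_0(0)=0$, $f_0'(0)>0$, and take
$(\Omega_0,p_0)=(\D,f_0)$. Then $f(\cdot,0)=f_0$ and $t_0=0$, and (i), (ii)
above contain the first two assertions of \cite[Theorem~7.1]{GL14}. The third
assertion there is that partial balayage onto $m$ of the projected measures
$p_*(\chi_{\Omega(t)}\tilde m)$ yields a weak solution in the plane. It follows
from \cite[Proposition~6.1]{GL14}, which gives
${\rm Bal}(p_*{\rm Bal}(\tilde\mu,\tilde m),m)={\rm Bal}(p_*\tilde\mu,m)$ for
proper maps $p$ and compactly supported measures $\tilde\mu$. A polynomial is
proper, so that assertion holds for our solution too.
\end{remark}

\begin{remark}
For Lipschitz data $t_0$ can be positive, because acute corners have a waiting
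time \cite{KLV}. The proof gives no explicit bound for $n$. Our solution is in
general not the one obtained by adding branch points only when cusps appear, and
we make no claim about the number of branch points produced by that procedure.
\end{remark}

\section{Example: a chord-arc domain without a solution}\label{sec:example}

A Jordan domain is a chord-arc domain if its boundary is rectifiable and the
shorter arc between two boundary points is at most a constant times their
distance. Lipschitz Jordan domains have this property.

\begin{theorem}\label{thm:example}
There is a bounded chord-arc domain $\Omega_0$, with a source point in it, which
has the following property. Let $\{\Omega(t):0\leq t\leq t_1\}$, $t_1>0$, be a
weak solution on any surface $p:\mathcal M\to\C$, such that $p$ maps $\Omega(0)$
conformally onto $\Omega_0$. Then there are arbitrarily small $t>0$ for which
$\Omega(t)$ is not simply connected.
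\end{theorem}

\begin{proof}
Consider a ring with a narrow gap,
$$
C_\varepsilon=\{1<|z|<2\}\setminus\{\re z>0,\ |\im z|\leq\varepsilon\}.
$$
We claim that some $\varepsilon\in(0,1/2)$ has the following property. If
$U\geq0$ and $0\leq\Delta U\leq1$ in $\D_3$, if $U$ is harmonic in
$C_\varepsilon$, and if
\begin{equation}\label{level}
\max_{|z|\leq1/2}U=1/100,
\end{equation}
then $U>0$ on the circle $|z|=3/2$.

Otherwise, by (\ref{harnack}), a sequence of counterexamples with
$\varepsilon\to0$ converges in $C^1_{\rm loc}(\D_2)$. The limit $U$ is
nonnegative and subharmonic, and satisfies (\ref{level}). It is harmonic in the
annulus slit along the positive axis, and it vanishes with its gradient at a
point of $|z|=3/2$. By the minimum principle, or by Hopf's lemma if the point is
on the slit, $U=0$ in the annulus. Then $U=0$ in $\D_2$, contrary to
(\ref{level}).

Fix such an $\varepsilon$. Let $S=\{-2<\re z<0,\ |\im z|<1\}$, put the source at
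$-1$, and define
$$
\Omega_0=S\cup\bigcup_{k\geq1}(c_k+r_kC_\varepsilon),\qquad
r_k=\frac{4^{-k}}{10},\quad c_k=\frac32r_k+\I\,4^{-k}.
$$
The disks $B_k=\D(c_k,3r_k)$ are disjoint, omit $0$ and shrink to $0$. The sets
$B_k\cap\Omega_0$ are connected and similar to each other. The attached pieces
are piecewise smooth without cusps, and each is separated from the others by a
distance comparable to its size. So $\Omega_0$ is a chord-arc domain.

Let $\{\Omega(t)\}$ be a solution as in the theorem. Choose points of
$\Omega(0)$ above $B_k\cap\Omega_0$. By relative compactness, a subsequence
converges to a point of $\mathcal M$ above $0$, near which $p$ is a power of a
local coordinate. For large $k$ in this subsequence, $B_k$ therefore has a
univalent lift through the chosen point. This lift meets $\Omega(0)$ exactly
above $B_k\cap\Omega_0$. We identify it with $B_k$.

Let $G$ be the Green function of a smoothly bounded, relatively compact domain
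in $\mathcal M$ containing $\overline{\Omega(t_1)}$, and put
$$
u_t(z)=tG(z,\tilde0)-\frac1{2\pi}\int_{\Omega(t)\setminus\Omega(0)}
G(z,\xi)\,d\tilde m(\xi).
$$
Apply (\ref{weak}) with $h=-G(z,\cdot)$, and also with $h=G(z,\cdot)$ when
$z\notin\Omega(t)$. This shows that $u_t=0$ outside $\Omega(t)$ and that
$0\leq u_t-u_s\leq(t-s)G(\cdot,\tilde0)$. In $S$, the function $u_t$ is at least
$t$ times the Green function of $S$ with pole at $-1$.

For large $k$ consider $U_{k,t}(z)=r_k^{-2}u_t(c_k+r_kz)$ in $\D_3$. By Hopf's
lemma in $S$ we have $U_{k,t}(-7/4)\geq ct/r_k$. For fixed $t>0$,
(\ref{harnack}) then shows that $\inf_{\D_2}U_{k,t}\to\infty$ as $k\to\infty$.
Since $U_{k,0}=0$, continuity gives times $s_k>0$, $s_k\to0$, at which
$U=U_{k,s_k}$ satisfies (\ref{level}). By the claim, $\Omega(s_k)$ contains the
circle $|z-c_k|=3r_k/2$.

On the other hand, $\Delta U=1$ in $\{U>0\}\cap\D$, and $1/100<(1/4)^2/4$. The
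argument of Lemma~\ref{lem:local}, with $Y=0$ and $\Lambda=1$, gives $U=0$ in
$\D_{1/4}$. So $\Delta U=0$ there, and the open set $\Omega(s_k)$ does not meet
$\D(c_k,r_k/4)$.

The circle thus bounds a disk in $\mathcal M$ which is not contained in
$\Omega(s_k)$. If $\Omega(s_k)$ were simply connected, the circle would also
bound a disk inside $\Omega(s_k)$, and $\mathcal M$ would be a sphere. This is
impossible, because $p$ is holomorphic and nonconstant.
\end{proof}

\end{document}
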